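\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Individuating point-events by the fixed stars: a global intrinsic gauge and the impossibility of a finite frame-free individuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lusanna and Pauri argued heuristically that four functions of the Weyl eigenvalues individuate the point-events of Christodoulou--Klainerman space-times, relative to a non-inertial frame. We prove that four non-local scalars, continuous in the Cauchy data, form \emph{a single chart on the whole maximal development of every} non-flat, asymptotically flat, maximal vacuum data set on $\R^3$. No smallness, genericity or asymmetry is assumed. The only frame needed lies at infinity, and consists of a simultaneity and a triad. Finitely many scalars suffice for every other orientable topology with one end. We then prove that \emph{the triad cannot be removed}. Any finite family of continuous scalars, local or not, which is insensitive to even one non-trivial rotation or reflection of the triad confuses two events of a Christodoulou--Klainerman space-time having no local isometries. This applies in particular to the Weyl eigenvalues. Without the triad, a countable infinity of scalars is necessary and sufficient.
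\end{abstract}

\noindent\textbf{Keywords}: Hole Argument; intrinsic coordinates; observables; Gribov ambiguity; Heraclitus space-times.

\section{Introduction}

Einstein (1916) took general covariance to deprive space and time of any physical objectivity of their own. Since the revival of the Hole Argument (Stachel, 1980; Earman \& Norton, 1987), it has been widely agreed that diffeomorphic models describe one physical situation. Friedman (1984) observed that this leaves a mathematical task undone: that situation, and the events in it, must be described without appeal to bare points.

Lusanna \& Pauri (2006, hereafter LP) took up the task for the space-times of Christodoulou \& Klainerman (1993, hereafter C-K). Following Komar (1958) and Bergmann \& Komar (1960), they equate four functions of the Weyl eigenvalues to the coordinates of a global non-inertial frame (NIF). They conclude that the gravitational field individuates point-events, though only relative to a NIF, and that no higher degree of physical objectivity can be reached. They acknowledge that the mathematical basis is heuristic. Their construction also needs a space-time without symmetries, and nothing in it shows that the four functions are a chart beyond a small patch.

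Later constructions have related restrictions. Khavkine (2015) separates gauge orbits by curvature invariants on an open set of generic metrics. Brunetti, Fredenhagen \& Rejzner (2016) suggest using a larger finite number of invariants, adapted to a class of space-times. Frames anchored at a boundary have been built perturbatively (Donnelly \& Giddings, 2016), or from geodesics, in which case they generally cover only patches (Goeller, H\"ohn \& Kirklin, 2022). Manchak \& Barrett (2023) introduced the \emph{Heraclitus} space-times, in which every isometry between open subsets is an identity map, so that any two events differ in their local geometry. On the negative side, no complete Borel observable exists on the set of all vacuum metrics on $\R^4$ (Panagiotopoulos, Sparling \& Christodoulou, 2023). We know of no individuation proved to hold on the whole of every space-time of the C-K class, still less for large data.

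\medskip

We give one, and show that its dependence on a triad is unavoidable. There are three parts.

i) Four scalars give a global chart on the maximal development of \emph{every} non-flat, asymptotically flat, maximal vacuum data set on $\R^3$ (Theorem 1). Symmetric space-times and black-hole regions are included. The scalars are covariant under all changes of slicing and coordinates which preserve the simultaneity and the directions at infinity. Finitely many scalars do the job for any orientable topology with one end.

ii) If the scalars are also required to ignore one non-trivial rotation or reflection at infinity, \emph{no finite number suffices}, even on Heraclitus C-K space-times arbitrarily close to Minkowski space (Theorem 2). Thus no choice of functions makes the gauge of LP global on all asymmetric C-K space-times, and adding finitely many invariants does not help.

iii) Countably many scalars which ignore the triad separate all events not related by a symmetry (Theorem 3).

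\medskip

The method is topological, in the spirit of Singer's (1978) treatment of the Gribov ambiguity. Its starting point is known: Giulini (1995) models the configuration space of an isolated system by the classifying space of the frame-fixing diffeomorphisms of a closed 3-manifold. To this space we apply the theorems of Hatcher (1983) and of Boyd, Bregman \& Steinebrunner (2024). What we add for i) is a covariant passage from asymptotically flat metrics to that model, and a covariant extension from the Cauchy surface to the entire development which is immune to caustics. For ii) we build spheres of Heraclitus vacuum space-times of arbitrarily high dimension and apply a Borsuk--Ulam theorem. A related obstruction to choosing frames continuously for finite sets of points is due to Dym, Lawrence \& Siegel (2024).

Section II fixes the models and the meaning of ``scalar''. Section III constructs the global gauge. Section IV constructs the Heraclitus families, and Section V proves ii) and iii). The concluding remarks return to the question of objectivity.

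\section{Asymptotically flat space-times, maximal slices, and gauge equivalence}

Let $\bar\Sigma$ be a closed, connected, orientable 3-manifold with a marked point $\infty$, and let $\Sigma=\bar\Sigma\setminus\{\infty\}$. Take a chart $y$ centred at $\infty$, put $x=y/|y|^2$ near the end of $\Sigma$, and extend $x$ to a smooth map $\Sigma\to\R^3$. For $\bar\Sigma=S^3$ we let $x$ be the stereographic identification $\Sigma=\R^3$. Write $r=|x|$ and fix $\alpha\in(1/2,1)$.

We denote by $\C(\Sigma)$ the set of smooth solutions $d=(g,K)$ of the vacuum constraints such that $\mathrm{tr}_gK=0$, $g$ is not flat, and on the end
\begin{equation}\label{fall}
|\partial^j(g-\delta)|\le Cr^{-\alpha-j}\quad(j\le2),\qquad
|\partial^jK|\le Cr^{-1-\alpha-j}\quad(j\le1)
\end{equation}
for some $C$. The excluded data with flat $g$ have $K=0$ by the Hamiltonian constraint, and so have a flat development. All other smooth maximal data of the C-K theorem belong to $\C(\R^3)$.

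We write $d_n\to d$ for smooth convergence on compact sets with a common constant in (\ref{fall}). The maximal globally hyperbolic development of $d$ (Choquet-Bruhat \& Geroch, 1969) is $(M_d,{}^4g)$. It has signature $(-+++)$ and contains $\Sigma$.

\medskip

The directions at infinity are recorded by harmonic functions. We use two results of Bartnik (1986, Sections 2 and 3). For $q>3$ and $1-\alpha<\beta<1$, the Laplacian maps the weighted Sobolev space $W^{2,q}_\beta$ onto $L^q_{\beta-2}$, and its kernel is the constants. Hence there are harmonic functions $u=(u^1,u^2,u^3)$ with
\begin{equation}\label{harm}
|u-x|+r\,|\partial(u-x)|\le C'r^\beta
\end{equation}
on the end. Secondly, every harmonic function which is $O(r)$ is a linear combination of $1,u^1,u^2,u^3$. We fix the additive constants in $u$ by
\begin{equation}\label{centre}
\int_\Sigma u\,|\mathrm{Riem}(g)|^2\,dv_g=0.
\end{equation}
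This is possible because $g$ is not flat and the integrand is $O(r^{-3-2\alpha})$.

If $d_n\to d$, the metrics converge in the weighted $C^2$ norm of any exponent $\alpha'\in(1-\beta,\alpha)$. The operators $\Delta_{g_n}$ and the sources $\Delta_{g_n}x$ therefore converge in norm. By interior elliptic estimates, and dominated convergence in (\ref{centre}), $u_n\to u$ smoothly on compact sets, with a common constant in (\ref{harm}).

Let $\varphi:(\Sigma,g)\to(\Sigma,g')$ be an isometry. Then $u'\circ\varphi$ is harmonic and $O(r)$, so it equals $Au+c$. Condition (\ref{centre}) gives $c=0$. The matrix $A$ is orthogonal, since both triples of gradients are orthonormal at infinity. Thus
\begin{equation}\label{rot}
u'\circ\varphi=Au,\qquad A\in O(3).
\end{equation}
Equivalently, $x\circ\varphi=Ax+o(r)$. We call $A$ the \emph{asymptotic rotation} of $\varphi$.

\medskip

The slice $\Sigma$ is not an additional choice in the interior. Call a time-orientation-preserving isometry $\Phi:M_d\to M_{d'}$ \emph{synchronous} if the Lorentzian distance between $\Sigma$ and a point $q\in\Phi(\Sigma)$ tends to zero as $q$ goes to infinity. The following is a form of a classical uniqueness theorem (Brill \& Flaherty, 1976).

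\begin{lemma}
A synchronous isometry maps $\Sigma$ onto $\Sigma$.
\end{lemma}

\begin{proof}
Put $\Sigma_1=\Sigma$ and $\Sigma_2=\Phi(\Sigma)$. If these Cauchy surfaces differ then, after reversing time if necessary, the distance $f$ from $\Sigma_1$ to its future attains a maximum $\ell>0$ on $\Sigma_2$, say at $q$. A geodesic realizing it is normal to both surfaces and has no interior focal points of either.

Near its midpoint $m$, the proper time $b_1$ from $\Sigma_1$ and the proper time $b_2$ to $\Sigma_2$, measured along neighbouring normal geodesics, are smooth. They satisfy $b_1+b_2\le\ell$. So $\{b_1=\ell/2\}$ touches $\{b_2=\ell/2\}$ at $m$ from the future. By the vacuum Raychaudhuri equation, the first surface has future expansion $\le0$ and the second has future expansion $\ge0$. The strong maximum principle makes them coincide near $m$. Hence $f=\ell$ near $q$ in $\Sigma_2$, and by connectedness on all of $\Sigma_2$. This contradicts the decay of $f$.
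\end{proof}

A \emph{gauge equivalence} is a synchronous isometry whose asymptotic rotation is $1$. This includes the diffeomorphisms of the Hole Argument, which are the identity outside a bounded hole. It also includes asymptotic spatial translations.

To compare nearby developments we use Cauchy stability (Hawking \& Ellis, 1973, Section 7.6). If $d_n\to d$, there exist \emph{comparison maps}. These are time-orientation-preserving embeddings $\iota_n:O_n\to M_{d_n}$ of open sets which eventually contain any compact subset of $M_d$, such that $\iota_n(O_n\cap\Sigma)\subset\Sigma$ and
\[
\iota_n^*\,{}^4g_n\to{}^4g,\qquad \iota_n|_\Sigma\to\mathrm{id}
\]
smoothly on compact sets.

A \emph{scalar} is an assignment $d\mapsto S_d\in C^\infty(M_d)$ with two properties:

a) $S_{d'}\circ\Phi=S_d$ for every gauge equivalence $\Phi:M_d\to M_{d'}$;

b) $S_{d_n}\circ\iota_n\to S_d$ smoothly on compact sets, for all $d_n\to d$ and all comparison maps.

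\noindent A scalar is \emph{blind to} $R\in O(3)$ if a) also holds for synchronous isometries with asymptotic rotation $R$. It is \emph{triad-independent} if it is blind to every $R$. Locality is not required. Every polynomial invariant of the curvature and its covariant derivatives is a scalar blind to all proper rotations.

\section{The global intrinsic gauge and the individuation of point-events}

We label, in turn, the points of $\bar\Sigma$, of $\Sigma$, and of $M_d$.

\medskip

\emph{First step: the closed manifold.} Let $\Met$ be the convex set of smooth Riemannian metrics on $\bar\Sigma$. Let $D_F$ be the group of diffeomorphisms fixing $\infty$ and every tangent vector there. Both carry the $C^\infty$ topology. The projection
\[
\Met\longrightarrow Q=\Met/D_F
\]
is a locally trivial principal bundle (Ebin, 1970; Fischer, 1986; see Giulini, 1995).

The base is metrizable, by the argument of Fischer (1970) for superspace: the group preserves a distance inducing the topology, and its orbits are closed. Local sections exhibit $Q$ locally as a retract of an open subset of a Fr\'echet space. So $Q$ is an absolute neighbourhood retract and has the homotopy type of a CW complex (see Palais, 1966). Since $\Met$ is contractible, $Q$ is a classifying space for $D_F$ (Dold, 1963).

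\begin{lemma}
There are an integer $n$ and a continuous map $F$ from $\Met$ to the space of smooth embeddings $\bar\Sigma\to\R^n$ such that
\begin{equation}\label{equiv}
F(\varphi^*\gamma)=F(\gamma)\circ\varphi\qquad(\gamma\in\Met,\ \varphi\in D_F).
\end{equation}
For $\bar\Sigma=S^3$ there is also a continuous map $F:\Met\to D_F$ satisfying (\ref{equiv}).
\end{lemma}

\begin{proof}
For $S^3$, the group $D_F$ is the fibre of the evaluation fibration from $\Diff(S^3)$ to the bundle of linear frames. The restriction of this map to $O(4)$ is a homotopy equivalence. So is the inclusion $O(4)\to\Diff(S^3)$, by Hatcher (1983). Thus $D_F$ is weakly contractible, and hence contractible, being a metrizable Fr\'echet manifold (Palais, 1966). A bundle with contractible fibre over a paracompact base has a section $s$ (Dold, 1963). Define $F$ by $\gamma=F(\gamma)^*s([\gamma])$.

In general, $D_F$ is weakly equivalent to its subgroup fixing a ball around $\infty$ pointwise, and so to the group of diffeomorphisms of the complement of that ball which fix the boundary. Boyd, Bregman \& Steinebrunner (2024) prove that, for a compact connected orientable 3-manifold with non-empty boundary, the classifying space of the boundary-fixing diffeomorphism group has the homotopy type of a finite CW complex. Hence there is a homotopy equivalence $i:Z\to Q$ with $Z$ a finite complex. Homotopy invariance of bundles, applied to a homotopy inverse of $i$, gives a continuous equivariant map $J:\Met\to i^*\Met$.

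Cover $Z$ by finitely many open sets over which $i^*\Met$ is trivial. Let $F_k$ be the corresponding equivariant maps to $D_F$, and let $\lambda_k$ be a subordinate partition of unity, lifted to $i^*\Met$. Fix an embedding $e:\bar\Sigma\to\R^6$ and put
\[
F(\gamma)=\big(\lambda_k(J\gamma)\;e\circ F_k(J\gamma)\big)_k .
\]
This map is continuous and equivariant. Each $F(\gamma)$ is an embedding, because some $\lambda_k(J\gamma)$ is positive.
\end{proof}

\emph{Second step: the Cauchy surface.} Fix a smooth function $\theta$ with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For $(g,K)\in\C(\Sigma)$ put
\[
\rho=1+\sup_\Sigma\ |u|\;\theta\big(6\,|u^*\delta-g|_g\big).
\]
By (\ref{fall}) and (\ref{harm}), the function under the supremum has compact support, uniformly along a convergent sequence of data. So $\rho$ is finite and continuous in the data. Wherever $|u|\ge\rho$ we have $|u^*\delta-g|_g<1/2$, and $u^*\delta$ is positive definite. Therefore
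\begin{equation}\label{compact}
\bar g=\big(1-\theta(|u|/\rho)\big)\,g+\theta(|u|/\rho)\,|u|^{-4}\,u^*\delta
\end{equation}
is a Riemannian metric on $\Sigma$.

Choose a diffeomorphism $a$ of $\Sigma$ with $x\circ a=u$ outside a compact set. To obtain one, take $L$ large, set
\[
x\circ a=x+\theta(r/L)(u-x)
\]
on the end, and let $a$ be the identity elsewhere. The derivative of the added term is $O(L^{\beta-1})$, so $a$ is a diffeomorphism. Near $\infty$ we have $a_*\bar g=|x|^{-4}|dx|^2=|dy|^2$. Thus $a_*\bar g$ extends to an element of $\Met$, and we define
\begin{equation}\label{Y}
Y_g=F(a_*\bar g)\circ a .
\end{equation}

Two choices of $a$ differ by a compactly supported diffeomorphism, which belongs to $D_F$. By (\ref{equiv}), $Y_g$ does not depend on the choice.

Let $\varphi:(\Sigma,g)\to(\Sigma,g')$ be an isometry with asymptotic rotation $1$. By (\ref{rot}), $u'\circ\varphi=u$, and hence $\rho'=\rho$ and $\varphi^*\bar g'=\bar g$. If $a'$ is admissible for $g'$, then $a'\circ\varphi$ is admissible for $g$. It follows that
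\begin{equation}\label{Ycov}
Y_{g'}\circ\varphi=Y_g .
\end{equation}

Along a convergent sequence of data we may use one value of $L$. Then $a_n\to a$ smoothly on compact sets, and the metrics $a_{n*}\bar g_n$ all equal $|dy|^2$ on a fixed neighbourhood of $\infty$. They therefore converge in $\Met$, and $Y_{g_n}\to Y_g$ smoothly on compact sets.

In general $Y_g$ embeds $\Sigma$ in $\R^n$. For $\Sigma=\R^3$ we use the $D_F$-valued map $F$. Then $Y_g$ is a diffeomorphism of $\R^3$, and $Y_g=u+O(1)=x+o(r)$.

\medskip

\emph{Third step: the development.} Carrying the labels along normal geodesics would fail at caustics. We average over all geodesics instead, as one does in forming the current of a collisionless test gas.

Let $C_p\subset T_pM_d$ be the closed future cone. For $0\ne v\in C_p$, the inextendible geodesic with velocity $v$ at $p$ meets $\Sigma$ exactly once, and transversally. Let $v_\Sigma$ be its velocity there, and $\nu$ the future unit normal. Put
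\begin{equation}\label{gas}
\mathcal E(v)=-{}^4g(v_\Sigma,\nu),\qquad
V(p)=\int_{C_p}v\,e^{-\mathcal E(v)}\,d^4v ,
\end{equation}
where $d^4v$ is the metric volume element of $T_pM_d$.

The function $\mathcal E$ is positive and homogeneous of degree one. By transversality and the implicit function theorem, it is smooth in $(p,v)$, including at non-zero null vectors. In a local orthonormal frame the cone is fixed, and its set of directions is compact. Hence $\mathcal E\ge c|v|$ and every $p$-derivative of $\mathcal E$ is $O(|v|)$, locally uniformly in $p$. We may therefore differentiate (\ref{gas}) under the integral any number of times, and $V$ is smooth. It is future timelike, being a positive average of future timelike vectors.

The maximal integral curves of $V$ are inextendible timelike curves, so each crosses $\Sigma$ exactly once. Let $\pi(p)$ be the crossing point of the curve through $p$. Let $T(p)$ be the signed proper time from $\pi(p)$ to $p$ along that curve. Then $(T,\pi)$ is a diffeomorphism from $M_d$ onto an open subset of $\R\times\Sigma$, whose inverse is the flow of the unit field parallel to $V$. The construction commutes with every time-orientation-preserving isometry that maps $\Sigma$ onto $\Sigma$.

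It is also continuous in the data. The causal curves joining a compact subset of $M_d$ to $\Sigma$ stay in a compact set, near which $\iota_n^*\,{}^4g_n\to{}^4g$ smoothly. Identify the cones by means of convergent orthonormal frames. Smooth dependence for ordinary differential equations and transversality give $\mathcal E_n\to\mathcal E$ with all derivatives. Here the nearby crossing of $\Sigma$ is the correct one, because crossings in $M_{d_n}$ are unique. The bounds on $\mathcal E_n$ are then uniform, so $V_n\to V$. The same argument applied to the flows gives $(T_n,\pi_n)\to(T,\pi)$.

Finally, set
\begin{equation}\label{X}
X_d=(T,\;Y_g\circ\pi).
\end{equation}
Its components have property a) by Lemma 1 and (\ref{Ycov}), and we have just verified b). We have proved:

\begin{theorem}
There are four scalars $X^0,\dots,X^3$ on $\C(\R^3)$ such that, for every $d$, the map $X_d$ is a diffeomorphism from all of $M_d$ onto an open subset of $\R^4$. The surface $X^0=0$ is $\Sigma$, and on it $X^a=x^a+o(r)$ for $a=1,2,3$. The curves of constant $(X^1,X^2,X^3)$ are timelike.

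For every $\Sigma$ as in Section II there are finitely many scalars on $\C(\Sigma)$ which embed every $M_d$ in a Euclidean space.
\end{theorem}

Three consequences deserve mention.

i) For $\Sigma=\R^3$ we obtain a complete set of observables. Let $D(d)\in\R^{\mathbb N}$ list the components of $(Y_g)_*(g,K)$ at the rational points of $\R^3$. It is continuous and invariant under gauge equivalences. Conversely, if $D(d)=D(d')$, then $Y_{g'}^{-1}\circ Y_g$ carries $d$ to $d'$ and has asymptotic rotation $1$. It therefore extends to a gauge equivalence. So \emph{two models are gauge-equivalent if and only if $D(d)=D(d')$, and this holds if and only if the metrics $(X_d)_*{}^4g$ and $(X_{d'})_*{}^4g'$ are equal}.

ii) The coordinate curves are inextendible and timelike, so $X^0$ may be exchanged for any Cauchy temporal function without spoiling the chart. In a C-K space-time, the maximal time function gives in this way a chart onto $\R^4$ adapted to a $3+1$ splitting.

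iii) LP find that their procedure breaks down in spatially compact models. Compactness itself is no obstacle to individuation. Let $\Sigma$ now be a closed hyperbolic 3-manifold with trivial isometry group; such manifolds exist (Kojima, 1988). Its diffeomorphism group is homotopy equivalent to its isometry group (Gabai, 2001), and so is contractible. By Borel's theorem, a finite group of diffeomorphisms of $\Sigma$ injects into the outer automorphism group of $\pi_1\Sigma$ (Conner \& Raymond, 1972). Since $\Diff(\Sigma)$ is connected, such a group is trivial. Isometry groups of metrics on $\Sigma$ are compact Lie groups, so they are all trivial. By Ebin's slice theorem, $\Met\to\Met/\Diff(\Sigma)$ is then a principal bundle with contractible fibre. As in Lemma 2, there is a continuous equivariant map $F:\Met\to\Diff(\Sigma)$.

Consider the vacuum developments of data on $\Sigma$ with constant mean curvature $1$. Each has only one Cauchy surface of that mean curvature, since in the proof of Lemma 1 the Raychaudhuri inequalities become strict and forbid the touching. Hence \emph{$(T,F(g)\circ\pi)$ embeds each of these universes in $\R\times\Sigma$, continuously in the data, and covariantly under all time-orientation-preserving isometries}.

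\section{Christodoulou--Klainerman space-times without local symmetries}

From now on $\Sigma=\R^3$. Fix $R\in O(3)$ of prime order $p$, let $\Gamma$ be the group it generates, and fix an integer $m\ge1$. We shall construct a sphere of Heraclitus data, of dimension at least $m-1$, on which $\Gamma$ acts freely.

\medskip

\emph{The free data.} Let $\mathcal T$ be the space of real, symmetric, transverse traceless (TT) tensor fields on Euclidean $\R^3$ whose Fourier transforms are smooth and supported in $1\le|k|\le2$. These fields are analytic and of Schwartz class. Write $\Pi(k)$ for the projection of symmetric matrices onto their TT part relative to $k$.

The operators $A_*$, for $A\in O(3)$, are linearly independent on $\mathcal T$. Indeed, suppose a finite sum $\sum c_AA_*$ vanishes. Choose $k_0$, with $|k_0|=3/2$, such that the pairs $\{\pm Ak_0\}$ are distinct for distinct pairs $\{\pm A\}$ in the sum. Choose a real symmetric matrix $P$ with $\Pi(k_0)P\ne0$, and a narrow bump $b$ at $k_0$. The Fourier transforms
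\[
\big(b(k)+b(-k)\big)\Pi(k)P,\qquad i\big(b(k)-b(-k)\big)\Pi(k)P
\]
define an even and an odd element of $\mathcal T$. Their images under distinct pairs $\{\pm A\}$ have disjoint Fourier supports. Hence $c_A+c_{-A}=0=c_A-c_{-A}$, and all the coefficients vanish.

We now make three choices.

i) One of $\pm R$ is a rotation. Let $e$ be a unit vector fixed by it. Define $\sigma_0\in\mathcal T$ by
\[
\hat\sigma_0(k)=b_0(|k|)\,\Pi(k)(e\otimes e),
\]
where $b_0$ is smooth, positive on $(1,2)$ and zero elsewhere. Then $\sigma_0$ is even and $\Gamma$-invariant. Its Fourier support is the entire shell, since $\Pi(k)(e\otimes e)\ne0$ unless $k$ is parallel to $e$.

ii) Let $O(3)\times\{\pm1\}$ act on $\mathcal T$ by $(A,s)\sigma=sA_*\sigma$. If $(A,s)\notin\Gamma\times\{1\}$, linear independence gives
\[
(sA_*-1)\sum_{\gamma\in\Gamma}\gamma_*\ne0 .
\]
So $(A,s)$ moves some $\Gamma$-invariant element of $\mathcal T$. Descending chains of closed subgroups of a compact Lie group terminate. Hence there are finitely many $\Gamma$-invariant $\sigma_1,\dots,\sigma_l\in\mathcal T$ whose common stabilizer is exactly $\Gamma\times\{1\}$.

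iii) Choose $\tau\in\mathcal T$ with $R_*\tau\ne\tau$, and let $\mathcal L$ be the span of the $\Gamma$-orbit of $\tau-R_*\tau$. Averaging over $\Gamma$ annihilates $\mathcal L$, so $\mathcal L$ has no non-zero fixed vector. As $p$ is prime, $\Gamma$ acts freely on the $L^2$ unit sphere $\mathbb S$ of the finite-dimensional space $\mathcal L^m$.

For $v=(v_1,\dots,v_m)\in\mathbb S$ put
\begin{equation}\label{sigma}
\sigma^v(x)=\sum_{j=0}^l\sigma_j(3^{-j}x)+\sum_{j=1}^m v_j(3^{-l-j}x).
\end{equation}
The terms occupy disjoint Fourier shells, and $\sigma^{Rv}=R_*\sigma^v$.

\medskip

\emph{The space-times.} For small $\varepsilon>0$, the equation
\begin{equation}\label{lich}
\psi(x)=1+\frac{\varepsilon^2}{32\pi}\int\frac{|\sigma^v(x')|^2\,\psi(x')^{-7}}{|x-x'|}\,d^3x'
\end{equation}
has a unique bounded continuous solution $\psi\ge1$, by contraction, uniformly in $v$. It solves the Lichnerowicz equation $-8\Delta\psi=\varepsilon^2|\sigma^v|^2\psi^{-7}$, and it is analytic by elliptic regularity (Morrey, 1958). Thus
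\begin{equation}\label{data}
d(\varepsilon,v)=\big(\psi^4\delta,\ \varepsilon\psi^{-2}\sigma^v\big)
\end{equation}
is an analytic maximal solution of the constraints. Its scalar curvature is somewhere positive, so it is not flat.

The source in (\ref{lich}) decays rapidly. Expanding the kernel gives $\psi=1+\mu/2r+O(\varepsilon^2r^{-2})$ with $\mu=O(\varepsilon^2)$, and the expansion may be differentiated any number of times. Hence $d(\varepsilon,v)$ lies in $\C(\R^3)$. For small $\varepsilon$ it satisfies the strong asymptotic flatness and smallness hypotheses of C-K, uniformly in $v$. It is continuous in $v$, and uniqueness gives
\begin{equation}\label{dequiv}
d(\varepsilon,Rv)=R_*d(\varepsilon,v).
\end{equation}

We use the stability theorem of Lindblad \& Rodnianski (2010, Theorem 1.1) in both time directions. For our data its weighted initial energy norm and the mass are $O(\varepsilon)$, at any fixed order of differentiation. The theorem yields a causally geodesically complete solution on $\R^4$, in wave coordinates $(t,x)$, with
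\begin{equation}\label{LR}
|\partial^j({}^4g-\eta)|\le C\varepsilon\,(1+|t|+r)^{-1/2}\qquad(j\le4),
\end{equation}
where $\eta$ is the Minkowski metric and $C$ is independent of $v$. By (\ref{LR}), $t=0$ is a Cauchy surface. By completeness, the solution is the maximal development.

\medskip

\emph{The linear limit.} Suppose $\varepsilon_n\to0$ and $v_n\to v$. By (\ref{LR}), a subsequence of $\varepsilon_n^{-1}\mathrm{Riem}({}^4g_n)$ converges in $C^1$ on compact sets to a trace-free curvature tensor $W$ obeying the flat Bianchi identities. In particular its components solve the flat wave equation.

The Gauss and Codazzi equations show that at $t=0$ its electric and magnetic parts are $E=0$ and $B=\pm\curl\sigma^v$. The Bianchi identities give the initial time derivatives, and $\curl\curl=-\Delta$ on TT tensors. Therefore
\begin{equation}\label{EB}
\hat E(t,k)=\pm|k|\sin(t|k|)\,\widehat{\sigma^v}(k),\qquad
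\hat B(t,k)=\pm\cos(t|k|)\,\widehat{\curl\sigma^v}(k).
\end{equation}
The signs depend on conventions and play no role.

\begin{lemma}
The only Poincar\'e transformation preserving $W$ is the identity. Reflections of space and time are allowed here.
\end{lemma}

\begin{proof}
The space-time Fourier support of $W$ consists of the points $(\omega,k)=(\pm|k|,k)$ with $k\in\operatorname{supp}\widehat{\sigma^v}$. It lies in $|\omega|\le2$ and contains every $(\pm2,k)$ with $|k|=2$. A Lorentz transformation which moves the time axis sends one of the latter points to $|\omega|>2$. So a symmetry has the form
\[
(t,x)\mapsto(st+c^0,\ Ax+c),\qquad s=\pm1,\quad A\in O(3),
\]
and it preserves $E$.

Since $E$ vanishes at $t=0$, it vanishes at $t=c^0$. Then $\sin(c^0|k|)=0$ for $1<|k|<2$, so $c^0=0$. Differentiating $E$ at $t=0$ shows that the Euclidean motion $x\mapsto Ax+c$ carries $\sigma^v$ to $s\sigma^v$. It preserves Fourier shells, so it does the same to each term of (\ref{sigma}). In particular it fixes the centroid of the even function $|\sigma_0|^2$, whence $c=0$. Choice ii) gives $s=1$ and $A\in\Gamma$. Choice iii) gives $A=1$.
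\end{proof}

\begin{lemma}
For all sufficiently small $\varepsilon>0$ and all $v\in\mathbb S$, the only isometry of $M_{d(\varepsilon,v)}$ onto itself is the identity.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon_n\to0$ and $v_n\to v$ for which the isometry groups $G_n$ are non-trivial and the rescaled curvatures converge to $W$.

Let $\kappa_n$ be $\varepsilon_n^{-2}$ times the Kretschmann scalar. By (\ref{LR}), $|\kappa_n|\le C(1+|t|+r)^{-1}$. On $t=0$ its limit is $-8|B|^2$, which does not vanish identically. So there is a small ball $U$, centred at some $z$, on which $|\kappa_n|$ has a positive lower bound for large $n$. All elements of $G_n$ therefore map $U$ into one fixed compact set.

Take any sequence $\Phi_n\in G_n$. We claim that $d\Phi_n(z)$ is bounded. The unit-speed geodesic leaving $z$ in the direction $\partial_t$ stays in $U$ for a proper time $\tau_0>0$ independent of $n$. Its image stays in the fixed compact set. Along any timelike geodesic, (\ref{LR}) gives $|\ddot t|\le C\varepsilon_n\dot t^{\,2}$. Hence $|\dot t|$ changes only by a bounded factor while $t$ stays bounded. The initial value of $|\dot t|$ on the image is therefore at most $C/\tau_0$. A Lorentz matrix with bounded first column is bounded, and the claim follows.

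Isometries commute with exponential maps, and by (\ref{LR}) these maps converge to the flat ones in $C^1$ on compact sets. So every subsequence of $\Phi_n$ has a further subsequence converging in that sense to a Poincar\'e transformation. The limit preserves $W$, and by Lemma 3 it is the identity. As the sequence $\Phi_n$ was arbitrary, for large $n$ \emph{every} element of $G_n$ lies within $1/2$ of the identity, in $C^1$, on the coordinate ball of radius $2$.

Fix such an $n$. Take $\Phi\in G_n$ and $q$ in the unit ball, and put $w=\Phi(q)-q$. The derivative bound for $\Phi^j$ gives
\[
|\Phi^{j+1}(q)-\Phi^j(q)-w|\le|w|/2 .
\]
Summing, $j|w|/2\le|\Phi^j(q)-q|\le1/2$ for every $j$, so $w=0$. An isometry which fixes an open set is the identity. Thus $G_n$ is trivial, a contradiction.
\end{proof}

\emph{Local isometries.} We first show that these space-times are analytic. We use propagation of analyticity (Alinhac \& M\'etivier, 1984): a smooth solution of a quasilinear system of wave equations with analytic coefficients is analytic in the domain of determinacy of analytic Cauchy data.

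For small $\varepsilon$, the convex double cone $r+2|t|\le\lambda$ lies in the domain of dependence of its section at $t=0$, for every $\lambda$. On this cone solve $\Box\, \xi^\mu=0$, with $\xi^\mu=x^\mu$ at $t=0$. For the normal derivatives take polynomials approximating those of $x^\mu$ in a high $C^k$ norm. The $x^\mu$ solve the same equation, so energy estimates make $\xi$ as close to $x$ in $C^1$ as we wish. By convexity, $\xi$ is a chart on the interior of the cone.

In this chart the metric solves the reduced Einstein equations. Its Cauchy data are determined by (\ref{data}), the polynomials and the wave-gauge condition, and so are analytic. Hence the metric is analytic in the chart. These cones exhaust $\R^4$. Any two charts in which a metric is analytic are analytically related, through normal coordinates.

Now let $f$ be an isometry between connected open subsets. It is analytic, being linear in normal coordinates. We continue it by the classical argument (cf.\ Kobayashi \& Nomizu, 1963, Chapter VI), arranged to use only timelike completeness. Given a germ of $f$ at a point $z$ of a convex neighbourhood $O$, the formula
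\begin{equation}\label{cont}
\exp_{f(z)}\circ\, df_z\circ\exp_z^{-1}
\end{equation}
is defined near $z$ and throughout the timelike cones of $z$ in $O$. By analyticity it is a local isometry there.

Suppose $f$ has been continued along a path $c$ for parameters $s<s_0$. Choose a convex $O\ni c(s_0)$, a point $z\in I^+(c(s_0),O)$, and $s<s_0$ with $c([s,s_0])\subset I^-(z,O)$. Apply (\ref{cont}) at $c(s)$ to obtain a germ at $z$, and then apply it at $z$. The two maps agree near $z$, and hence near the whole geodesic from $z$ back to $c(s)$. The second map therefore continues $f$ past $s_0$.

So $f$ continues along every path. Since $\R^4$ is simply connected, $f$ extends to a local isometry of the whole space-time. The same holds for $f^{-1}$, and by analyticity the two extensions are inverse to each other. By Lemma 4, $f$ is the identity. In conclusion:

\begin{lemma}
For every sufficiently small $\varepsilon>0$, the map $v\mapsto d(\varepsilon,v)$ is a continuous $\Gamma$-equivariant family of C-K data on $\mathbb S$, and every development in the family is Heraclitus.
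\end{lemma}

\section{The triad at infinity and the limits of finite individuation}

Let $S=(S^1,\dots,S^N)$ be scalars blind to some $R_0\ne1$ in $O(3)$. The identity
\begin{equation}\label{blind}
S_{A_*d}(Ax)=S_d(x)\qquad(x\in\Sigma)
\end{equation}
holds for every power $A$ of $R_0$. By continuity it holds on the closure of the group they form. That closure is a non-trivial compact Lie group, so it contains an element $R$ of prime order $p$.

Apply Section IV to $R$, with $m>N(p-1)$ and with $\varepsilon$ as in Lemma 5. Choose $x_0$ with $Rx_0\ne x_0$. The $p$ points $R^jx_0$ are then distinct. For $v\in\mathbb S$ and $j\in\mathbb Z_p$ put
\[
f_j(v)=S_{d(\varepsilon,v)}(R^jx_0)-\frac1p\sum_{i\in\mathbb Z_p}S_{d(\varepsilon,v)}(R^ix_0).
\]
The continuous map $f=(f_j)$ takes values in
\[
\mathcal W=\Big\{(w_j)\in(\R^N)^p:\ \sum_jw_j=0\Big\},\qquad \dim\mathcal W=N(p-1).
\]
By (\ref{dequiv}) and (\ref{blind}), $f_j(Rv)=f_{j-1}(v)$. Cyclic permutation is a free action on $\mathcal W\setminus\{0\}$, because $p$ is prime.

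The Borsuk--Ulam theorem for $\mathbb Z_p$ states that an equivariant map $S^a\to S^b$ between spheres with free actions requires $a\le b$ (Dold, 1983). If $f$ had no zero, $f/|f|$ would violate this, since $\dim\mathcal L^m\ge m>\dim\mathcal W$. So $f$ has a zero, and we have proved:

\begin{theorem}
Let $S^1,\dots,S^N$ be scalars blind to one and the same element $R_0\ne1$ of $O(3)$. There are C-K data, arbitrarily close to the Minkowski data, whose development is Heraclitus and contains two distinct events at which all the $S^i$ agree. If the scalars are blind to all proper rotations, ``two'' may be replaced by any finite number.
\end{theorem}

For the last sentence, take $R$ to be a rotation of large prime order. The proof evaluates the scalars only on Heraclitus C-K data. They may therefore be singular, or undefined, at every space-time having a symmetry.

In particular the theorem applies to the four Weyl invariants. In the resulting space-time they coincide at two events, and so do all functions of them. Even functions tailored to that space-time cannot turn them into the global coordinates required by LP.

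\medskip

It remains to see how many triad-independent scalars do suffice. We average the construction of Section III over triads. For $A\in O(3)$, let $\hat A:M_d\to M_{A_*d}$ be the isometry extending $A$, and put
\[
Z_d(q,A)=\big(X_{A_*d}(\hat Aq),\ D(A_*d)\big)\in\R^4\times\R^{\mathbb N}.
\]
For each of the countably many monomials $P$ in these coordinates, define
\begin{equation}\label{moments}
S^P_d(q)=\int_{O(3)}P\big(Z_d(q,A)\big)\,dA ,
\end{equation}
with normalized Haar measure.

If $A_n\to A$ and $d_n\to d$, then $\hat A_n\circ\iota_n\circ\hat A^{-1}$ are comparison maps for $A_{n*}d_n\to A_*d$. So the integrand and all its $q$-derivatives are jointly continuous in $(A,d,q)$. Hence $S^P_d$ is smooth and has property b). If $\Phi:M_d\to M_{d'}$ is synchronous with asymptotic rotation $A'$, Theorem 1 gives
\[
Z_{d'}(\Phi q,A)=Z_d(q,AA').
\]
Invariance of Haar measure then makes $S^P$ a triad-independent scalar.

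Suppose all the $S^P_d$ agree at $q$ and $q'$. The images of Haar measure under $Z_d(q,\cdot)$ and $Z_d(q',\cdot)$ have compact supports and equal moments. By the Stone--Weierstrass theorem they coincide. Their supports are the ranges of the two maps, so $Z_d(q',1)=Z_d(q,A)$ for some $A$. The equality $D(d)=D(A_*d)$ yields a gauge equivalence $\Psi:M_{A_*d}\to M_d$. Then
\[
X_d(\Psi\hat Aq)=X_{A_*d}(\hat Aq)=X_d(q'),
\]
and so $q'=\Psi\hat Aq$. Together with Theorem 2, this gives:

\begin{theorem}
There is a countable family of triad-independent scalars on $\C(\R^3)$ which, in every $M_d$, separates any two events not related by an isometry. No finite family does so.
\end{theorem}

\section{Concluding remarks: the degree of objectivity of point-events}

Friedman's question has a definite answer for the developments of $\C(\R^3)$. The metric $(X_d)_*{}^4g$ is the same for all gauge-equivalent models and different for inequivalent ones, and each event is named by four numbers. The map $F$ is chosen once for all space-times, just as one might once choose a list of curvature invariants. After that, the names depend only on the gravitational field, the simultaneity at infinity and the triad at infinity. They vary continuously with the field, so they also identify events across nearby inequivalent models, giving a counterpart relation of the kind discussed by Gomes \& Butterfield (2023).

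The thesis of LP that a finite individuation depends on a frame is thus correct for these models, and the dependence can be confined to infinity. With the triad, four scalars suffice, and no smaller number of continuous functions can separate the points of a 4-manifold. Without it, infinitely many are needed. Excluding symmetric solutions does not remove the difficulty, since it persists when all events differ in their local geometry. It arises from the topology of the family of solutions. The closed universes of Section III show that it also depends on the topology of space.

The results have limits. The scalars of Theorem 1 are non-local, and $F$ comes from an existence theorem, not a formula. We have proved continuity in the data, but neither differentiability nor canonical Poisson brackets, so the question in LP of a global Shanmugadhasan transformation is not settled here. For large data, the level sets of $X^0$ other than $\Sigma$ are not claimed to be space-like. Finally, we have shown the triad to be indispensable, but have not decided whether the simultaneity at infinity is.

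\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}
\small

Alinhac, S. and M\'etivier, G. (1984). Propagation de l'analyticit\'e des solutions de syst\`emes hyperboliques non-lin\'eaires, \emph{Inventiones Mathematicae} \textbf{75}, 189--204.

Bartnik, R. (1986). The mass of an asymptotically flat manifold, \emph{Communications on Pure and Applied Mathematics} \textbf{39}, 661--693.

Bergmann, P.G. and Komar, A. (1960). Poisson brackets between locally defined observables in general relativity, \emph{Physical Review Letters} \textbf{4}, 432--433.

Boyd, R., Bregman, C. and Steinebrunner, J. (2024). Moduli spaces of 3-manifolds with boundary are finite, arXiv:2404.12748.

Brill, D. and Flaherty, F. (1976). Isolated maximal surfaces in spacetime, \emph{Communications in Mathematical Physics} \textbf{50}, 157--165.

Brunetti, R., Fredenhagen, K. and Rejzner, K. (2016). Quantum gravity from the point of view of locally covariant quantum field theory, \emph{Communications in Mathematical Physics} \textbf{345}, 741--779.

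Choquet-Bruhat, Y. and Geroch, R. (1969). Global aspects of the Cauchy problem in general relativity, \emph{Communications in Mathematical Physics} \textbf{14}, 329--335.

Christodoulou, D. and Klainerman, S. (1993). \emph{The global nonlinear stability of the Minkowski space}. Princeton: Princeton University Press.

Conner, P.E. and Raymond, F. (1972). Manifolds with few periodic homeomorphisms, \emph{Lecture Notes in Mathematics} \textbf{299}, 1--75.

Dold, A. (1963). Partitions of unity in the theory of fibrations, \emph{Annals of Mathematics} \textbf{78}, 223--255.

Dold, A. (1983). Simple proofs of some Borsuk--Ulam results, \emph{Contemporary Mathematics} \textbf{19}, 65--69.

Donnelly, W. and Giddings, S.B. (2016). Diffeomorphism-invariant observables and their nonlocal algebra, \emph{Physical Review D} \textbf{93}, 024030.

Dym, N., Lawrence, H. and Siegel, J.W. (2024). Equivariant frames and the impossibility of continuous canonicalization, arXiv:2402.16077.

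Earman, J. and Norton, J. (1987). What price spacetime substantivalism? The hole story, \emph{British Journal for the Philosophy of Science} \textbf{38}, 515--525.

Ebin, D.G. (1970). The manifold of Riemannian metrics, \emph{Proceedings of Symposia in Pure Mathematics} \textbf{15}, 11--40.

Einstein, A. (1916). Die Grundlage der allgemeinen Relativit\"atstheorie, \emph{Annalen der Physik} \textbf{49}, 769--822.

Fischer, A.E. (1970). The theory of superspace, in M. Carmeli, S. Fickler and L. Witten (eds.), \emph{Relativity} (pp.~303--357). New York: Plenum.

Fischer, A.E. (1986). Resolving the singularities in the space of Riemannian geometries, \emph{Journal of Mathematical Physics} \textbf{27}, 718--738.

Friedman, M. (1984). Review of R. Torretti, \emph{Relativity and geometry}, \emph{No\^us} \textbf{18}, 653--664.

Gabai, D. (2001). The Smale conjecture for hyperbolic 3-manifolds, \emph{Journal of Differential Geometry} \textbf{58}, 113--149.

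Giulini, D. (1995). On the configuration-space topology in general relativity, \emph{Helvetica Physica Acta} \textbf{68}, 86--111; arXiv:gr-qc/9301020.

Goeller, C., H\"ohn, P.A. and Kirklin, J. (2022). Diffeomorphism-invariant observables and dynamical frames in gravity, arXiv:2206.01193.

Gomes, H. and Butterfield, J. (2023). The hole argument and beyond, Part II, \emph{Journal of Physics: Conference Series} \textbf{2533}, 012003.

Hatcher, A. (1983). A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$, \emph{Annals of Mathematics} \textbf{117}, 553--607.

Hawking, S.W. and Ellis, G.F.R. (1973). \emph{The large scale structure of space-time}. Cambridge: Cambridge University Press.

Khavkine, I. (2015). Local and gauge invariant observables in gravity, \emph{Classical and Quantum Gravity} \textbf{32}, 185019.

Kobayashi, S. and Nomizu, K. (1963). \emph{Foundations of differential geometry}, Vol.~I. New York: Interscience.

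Kojima, S. (1988). Isometry transformations of hyperbolic 3-manifolds, \emph{Topology and its Applications} \textbf{29}, 297--307.

Komar, A. (1958). Construction of a complete set of independent observables in the general theory of relativity, \emph{Physical Review} \textbf{111}, 1182--1187.

Lindblad, H. and Rodnianski, I. (2010). The global stability of Minkowski space-time in harmonic gauge, \emph{Annals of Mathematics} \textbf{171}, 1401--1477; arXiv:math/0411109.

Lusanna, L. and Pauri, M. (2006). Explaining Leibniz equivalence as difference of non-inertial appearances: dis-solution of the Hole Argument and physical individuation of point-events, \emph{Studies in History and Philosophy of Modern Physics} \textbf{37}, 692--725.

Manchak, J.B. and Barrett, T.W. (2023). A hierarchy of spacetime symmetries: holes to Heraclitus, \emph{British Journal for the Philosophy of Science}; PhilSci-Archive 22381.

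Morrey, C.B. (1958). On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, \emph{American Journal of Mathematics} \textbf{80}, 198--218.

Palais, R.S. (1966). Homotopy theory of infinite dimensional manifolds, \emph{Topology} \textbf{5}, 1--16.

Panagiotopoulos, A., Sparling, G. and Christodoulou, M. (2023). Incompleteness theorems for observables in general relativity, \emph{Physical Review Letters} \textbf{131}, 171402.

Singer, I.M. (1978). Some remarks on the Gribov ambiguity, \emph{Communications in Mathematical Physics} \textbf{60}, 7--12.

Stachel, J. (1980). Einstein's search for general covariance, 1912--1915. Ninth International Conference on General Relativity and Gravitation, Jena.

\endgroup

\end{document}
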